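\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\e}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\wh}{\widehat}
\newcommand{\hdim}{\dim_{\mathsf{H}}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rems}[prop]{Remarks}

\begin{document}

\title[Absolute continuity in analytic families]{An elementary proof of absolute continuity in analytic families of self-similar measures}
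\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shmerkin and Solomyak proved that, in a non-degenerate real-analytic family of homogeneous self-similar measures on the line, every measure of similarity dimension greater than one has a density in some $L^q$, $q>1$, provided that the parameter avoids a set of co-dimension at least one. We give a short, self-contained proof which quotes no theorem about self-similar measures. Besides basic analysis and Shannon entropy, it uses only Sperner's theorem and Riesz--Thorin interpolation.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Introduction}

When does a random geometric series have a density? The question is delicate already for the Bernoulli convolutions, the laws of $\sum\pm\lam^n$ with independent fair signs and $\lam\in(1/2,1)$. Erd\H{o}s \cite{Erdos39} found that there is no density when $1/\lam$ is a Pisot number, and Solomyak \cite{Solomyak95} proved that there is one for almost every $\lam$. Building on Hochman's dimension theorem \cite{Hochman14}, Shmerkin \cite{Shmerkin14} reduced the exceptions to a set of Hausdorff dimension zero. Shmerkin and Solomyak \cite{SS16} then treated general analytic families of homogeneous self-similar measures, and showed that the densities are better than integrable.

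The purpose of this note is to give an elementary proof of their theorem. The difficult ingredient of the original proof is Hochman's theorem in its several-parameter form \cite{Hochman15}, which rests on an inverse theorem for entropy. We replace it by a direct argument of little more than a page, together with an estimate for sublevel sets, and we shorten the remaining steps as well.

We first fix some terminology. Let $m\ge2$, $0<|\lam|<1$ and $a=(a_1,\ldots,a_m)\in\R^m$, and write $[m]=\{1,\ldots,m\}$. The \emph{coding map} of the iterated function system $(\lam x+a_i)_{i\in[m]}$ sends a sequence $\iii=(i_0,i_1,\ldots)$ in $[m]$ to
\[
\Pi(\iii)=\sum_{n=0}^\infty\lam^n a_{i_n}.
\]
Its image is the \emph{attractor}. Let $p=(p_1,\ldots,p_m)$ be a probability vector, always with positive entries. The \emph{self-similar measure} $\mu(\lam,a,p)$ is the law of $\Pi(\iii)$ when the letters $i_n$ are independent with distribution $p$. Its \emph{similarity dimension} is $h(p)/\log(1/|\lam|)$, where $h(p)=-\sum_i p_i\log p_i$.

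\subsection{Analytic families of self-similar measures}

The following is \cite[Theorem A]{SS16}.

\begin{mainthm}[Shmerkin and Solomyak]\label{thm:main}
Let $U\subset\R^\ell$ be a connected open set, and let $u\mapsto(\lam_u,a_u)\in\R\times\R^m$ be real-analytic on $U$, with $0<|\lam_u|<1$ and with coding maps $\Pi_u$. Assume that the family is non-degenerate: if $\iii\ne\jjj$, then $u\mapsto\Pi_u(\iii)-\Pi_u(\jjj)$ is not identically zero.

Then there is a set $E\subset U$ with $\hdim E\le\ell-1$ and the following property. If $u\in U\setminus E$ and $p$ is any probability vector with $h(p)>\log(1/|\lam_u|)$, then $\mu(\lam_u,a_u,p)$ is absolutely continuous, and its density belongs to $L^q$ for some $q=q(u,p)>1$. In particular, the attractor has positive Lebesgue measure whenever $u\in U\setminus E$ and $m|\lam_u|>1$.
\end{mainthm}

\begin{rems}
\begin{enumerate}
\item Connectedness of $U$ is left implicit in \cite{SS16}; for a general open set, non-degeneracy must be required on each component. That paper also has theorems on projections and convolutions, which need further arguments and are not considered here.
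\item Several steps of the original proof now have alternatives. Kittle and Kogler \cite{KK25} reproved Hochman's theorem by variance summation and Gaussian approximation. OpenAI \cite{OpenAI26} and Kittle and Kogler \cite{KK26a} settled the exact overlaps conjecture, which removes the need for quantitative separation. Kittle and Kogler \cite{KK26b} also showed, through a reverse H\"older inequality, that the density of an absolutely continuous self-similar measure always lies in some $L^q$, $q>1$. Thus Theorem \ref{thm:main} can be assembled from one of these dimension theorems, exact dimensionality \cite{FengHu09}, Fourier decay estimates, the convolution lemma of \cite{Shmerkin14}, and \cite{KK26b}. Of these inputs we retain only Fourier decay, which we prove.
\item The results just quoted are much more general than the substitutes proved here. Likewise, we make no attempt to reach the large exponents $q$ obtained by Shmerkin \cite{Shmerkin19}.
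\end{enumerate}
\end{rems}

\subsection{Strategy of the proof}

As in \cite{Shmerkin14,SS16}, we write the measure as $\nu*\eta$, where $\eta$ comes from every $k$-th term of the series and $\nu$ from all the others. There are three steps.

\begin{enumerate}
\item Outside a set of dimension at most $\ell-1$, the partial sums of the series are exponentially separated and $\wh\eta$ has power decay (Section \ref{sec:exceptional}). One estimate for sublevel sets serves for both statements. It is a form of the higher-order transversality argument of \cite{Hochman14,Hochman15}. The counting behind the Fourier decay is due to Erd\H{o}s \cite{Erdos40} and Kahane \cite{Kahane71}; we adapt the versions in \cite{PSS00} and \cite[Lemma 3.2]{SS16}, and treat varying ratios and varying translations together.

\item If $\nu$ has full entropy dimension and $\wh\eta$ has power decay, then $\nu*\eta$ has an $L^q$ density (Section \ref{sec:convolution}). The underlying ideas, submultiplicativity and interpolation, come from \cite{PS00} and \cite[Sections 4 and 5]{SS16}. Here they take the form of a one-line recursion for smoothed densities and a difference of two squares. Since we start from entropy, the Hausdorff dimension of $\nu$ never enters.

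\item Exponential separation and similarity dimension greater than one imply full entropy dimension (Section \ref{sec:entropy}). This is the main simplification. By the pigeonhole principle, each long block of digits contains, with probability bounded below, a fair choice between two values at a certain very small distance. Blocks of rapidly growing lengths can be placed disjointly so that all these distances become comparable. A sum of $N$ such choices, with steps of size about $1$, has entropy at least $\frac12\log N-O(1)$ at scale $1$ by Sperner's theorem, and bounded entropy at scale $\sqrt N$. So the entropy between these scales is almost maximal.
\end{enumerate}

In the third step, the use of fair two-point laws goes back to Varj\'u \cite{Varju19}. Aligning disjoint blocks at one scale is the idea of variance summation \cite{KK25}, and it is also used in \cite{OpenAI26,KK26a}, where resampling within a cell appears too. Our point is that a Fano-type bound and Erd\H{o}s's Littlewood--Offord inequality \cite{Erdos45} are enough to finish. No Gaussian approximation, entropy growth estimate or uniformity of entropy across scales is needed. The supplementary material to \cite{KK26a} is described there as containing an eight-page proof of Hochman's theorem; we have not seen that document, and it may overlap with this step.

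\section{Notation and preliminaries}

\subsection{Notation}

Logarithms are to base $2$, and $\|x\|$ is the distance from $x\in\R$ to $\Z$. We put $\wh\eta(\xi)=\int e^{2\pi ix\xi}\,d\eta(x)$. A probability measure $\eta$ has \emph{power Fourier decay} if $|\wh\eta(\xi)|=O(|\xi|^{-\sigma})$ for some $\sigma>0$; one may then take $\sigma\le1$.

\subsection{Entropy}

We write $H$ for Shannon entropy. For a bounded random variable $Z$ and an integer $j$, let
\[
H_j(Z)=H(\lfloor 2^jZ\rfloor).
\]
Dyadic partitions are nested, so $H_j(Z)$ is non-decreasing in $j$. We need two standard bounds, of which the second is from \cite{Erdos45}.

\begin{lemma}\label{lem:entropy}
\begin{enumerate}[(i)]
\item For every bounded $Z$ we have $H_0(Z)\le\sqrt{\Var Z}+3$.
\item Let $Z=x+\sum_{i=1}^N\e_id_i$, where $x,d_i\in\R$ and the $\e_i$ are independent and uniform on $\{0,1\}$. If $|d_i|\ge1$ for $S$ indices $i$, then $H_0(Z)\ge\frac12\log(1+S)$.
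\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $v=\lfloor\EE Z\rfloor$. Gibbs' inequality, applied with the probability vector $(2^{-|n-v|}/3)_{n\in\Z}$, gives
\[
H_0(Z)\le\log3+\EE\bigl|\lfloor Z\rfloor-v\bigr|\le3+\EE|Z-\EE Z|.
\]

(ii) Replacing some $\e_i$ by $1-\e_i$, we may assume that all $d_i\ge0$. Fix the $\e_i$ with $d_i<1$. The choices of the remaining $\e_i$ which give a prescribed value of $\lfloor Z\rfloor$ form an antichain in $\{0,1\}^S$. By Sperner's theorem, an antichain has at most $\binom{S}{\lfloor S/2\rfloor}\le2^S(1+S)^{-1/2}$ elements. Hence no value of $\lfloor Z\rfloor$ has probability greater than $(1+S)^{-1/2}$.
\end{proof}

\subsection{Normalized series}\label{subsec:series}

In Sections \ref{sec:convolution} and \ref{sec:entropy} there are no parameters. We fix $\rho\in(0,1)$ and i.i.d.\ random variables $D_0,D_1,\ldots$ taking finitely many values in $[0,1-\rho]$, and set
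\begin{equation}\label{eq:series}
X=\sum_{t=0}^\infty\rho^tD_t,\qquad X_n=\sum_{t=0}^{n-1}\rho^tD_t,\qquad \chi=\log(1/\rho).
\end{equation}
Both $X$ and $X_n$ lie in $[0,1]$, and $X=X_n+\rho^nX'$, where $X'$ is a copy of $X$ independent of $X_n$. We say that $X$ has \emph{full entropy dimension} if $H_j(X)/j\to1$ as $j\to\infty$.

\section{Separation and the Erd\H{o}s--Kahane argument}\label{sec:exceptional}

\subsection{Sublevel sets}

Throughout this section the family is as in Theorem \ref{thm:main}, and $s\in(\ell-1,\ell]$ is fixed. ``Almost every'' refers to the Hausdorff measure $\cH^s$. The \emph{content} $\cH^s_\infty(A)$ is the infimum of $\sum_i(\operatorname{diam}A_i)^s$ over all countable covers of $A$. It is countably subadditive and has the same null sets as $\cH^s$. Therefore the Borel--Cantelli lemma applies: if a sequence of sets has summable contents, then almost every point lies in only finitely many of them. Cubes are closed and parallel to the axes.

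\begin{lemma}\label{lem:sublevel}
Let $Q\subset\R^\ell$ be a cube, and let $\cF$ be a family of real-analytic functions on $Q$ which is compact in $C^\infty(Q)$ and does not contain the zero function. Then there are $C,\gamma>0$ such that
\[
\cH^s_\infty\{u\in Q:|f(u)|\le\delta\}\le C\delta^\gamma\qquad\text{for all }f\in\cF,\ \delta>0.
\]
\end{lemma}

\begin{proof}
It suffices to consider small $\delta$. No $f\in\cF$ vanishes to infinite order at a point of $Q$. By compactness of $\cF\times Q$, there are $d\ge1$ and $c>0$ such that
\begin{equation}\label{eq:order}
\max_{|\alpha|\le d}|\partial^\alpha f(u)|\ge c\qquad(f\in\cF,\ u\in Q).
\end{equation}
Put $T=3/(s-\ell+1)\ge3$. We claim that, uniformly over $i\in[\ell]$ and $g=\partial^\alpha f$ with $f\in\cF$ and $|\alpha|<d$, the set
\[
A(g,i,\delta)=\{u\in Q:|g(u)|\le\delta^T,\ |\partial_ig(u)|\ge\delta\}
\]
has content $O(\delta)$. Divide $Q$ into congruent cubes of side comparable to $\delta^T$. They form $O(\delta^{-T(\ell-1)})$ columns in the $i$-th direction. If $u,u'\in A(g,i,\delta)$ lie in one column and $y=|u_i-u_i'|$, then Taylor's formula gives
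\[
\delta y\le O(\delta^T)+O(y^2).
\]
Hence, for a small constant $c_1>0$, the inequality $y\le c_1\delta$ forces $y=O(\delta^{T-1})$. Cut each column into $O(1/\delta)$ pieces of length at most $c_1\delta$. In each piece the set meets only $O(1/\delta)$ cubes, so its content is $O(\delta^{-T(\ell-1)-2}\delta^{Ts})=O(\delta)$, as claimed.

Now let $\delta<c$ be small, and put $\delta_j=\delta^{T^{d-j}}$ for $0\le j\le d$. Suppose that $|f(u)|\le\delta_0$. By \eqref{eq:order} there is a least $j\le d$ such that some derivative of $f$ of order $j$ has modulus greater than $\delta_j$ at $u$, and $j\ge1$. Since $\delta_{j-1}=\delta_j^T$, we have $u\in A(g,i,\delta_j)$ for some $i$ and some derivative $g$ of order $j-1$. Thus $\{|f|\le\delta^{T^d}\}$ has content $O(\delta)$, and we may take $\gamma=T^{-d}$.
\end{proof}

\subsection{Exponential separation}

\begin{prop}\label{prop:separation}
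For almost every $u\in U$ there is $\kappa>0$ such that, for all large $n$, the $m^n$ numbers
\begin{equation}\label{eq:points}
\sum_{t=0}^{n-1}\lam_u^ta_{u,i_t},\qquad(i_0,\ldots,i_{n-1})\in[m]^n,
\end{equation}
are at mutual distances at least $\kappa^n$.
\end{prop}

\begin{proof}
It is enough to work on a cube $Q\subset U$. Let
\begin{equation}\label{eq:family}
\cF=\{u\mapsto\Pi_u(\iii)-\Pi_u(\jjj):i_0\ne j_0\}.
\end{equation}
These functions are analytic on the connected set $U$, so by non-degeneracy none vanishes identically on $Q$. Their defining series converge in $C^\infty(Q)$, uniformly in $\iii,\jjj$. Hence $\cF$ is a continuous image of a compact set of pairs of sequences, and Lemma \ref{lem:sublevel} provides an exponent $\gamma$.

Let $\cF_n\subset\cF$ consist of the functions for which $i_t=j_t$ for all $t\ge n$; there are at most $m^{2n}$ of them. Choose $\kappa_0>0$ with $m^2\kappa_0^\gamma<1$. By Borel--Cantelli, almost every $u\in Q$ satisfies $|f(u)|>\kappa_0^n$ for all large $n$ and all $f\in\cF_n$. The numbers \eqref{eq:points} given by two distinct words differ by $\lam_u^tf(u)$ for some $t<n$ and $f\in\cF_n$. So $\kappa=\kappa_0|\lam_u|$ works.
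\end{proof}

\subsection{Fourier decay}

\begin{prop}\label{prop:decay}
For almost every $u\in U$ with $m|\lam_u|>1$, the measure $\mu(\lam_u^k,a_u,p)$ has power Fourier decay for all even $k\ge2$ and all $p$.
\end{prop}

We begin with the Erd\H{o}s--Kahane count.

\begin{lemma}\label{lem:EK}
Given $B>1$ and $\e>0$, there are $\delta>0$ and, for all large $N$, sets $C_N\subset[1,B]$ with $|C_N|\le2^{\e N}$, such that the following holds. If $\theta,\tau,t\in[1,B]$ and
\begin{equation}\label{eq:resonance}
\sum_{n=0}^N\bigl(\|t\theta^n\|^2+\|t\tau\theta^n\|^2\bigr)\le\delta N,
\end{equation}
then both $\theta$ and $\tau$ are within $O_B(\theta^{-N})$ of $C_N$.
\end{lemma}

\begin{proof}
Constants depend only on $B$. For $x\in\{t,t\tau\}$, let $K_n$ be the integer nearest to $x\theta^n$, with ties always rounded up. Then $K_n\ge x\theta^n/2$. Expanding the identity $(x\theta^n)(x\theta^{n+2})=(x\theta^{n+1})^2$ and dividing by $K_n$, we get
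\[
\bigl|K_{n+2}-K_{n+1}^2/K_n\bigr|=O\bigl(\|x\theta^n\|+\|x\theta^{n+1}\|+\|x\theta^{n+2}\|\bigr).
\]
Let $e_n$ be $K_{n+2}$ minus the integer nearest to $K_{n+1}^2/K_n$. This is an integer of modulus at most twice the left-hand side above, so \eqref{eq:resonance} gives
\[
\sum_{n=0}^{N-2}|e_n|\le\sum_{n=0}^{N-2}e_n^2\le C\delta N.
\]
If $\delta$ is small enough, the number of such integer vectors is at most
\[
\delta^{-C\delta N}\Bigl(\sum_{e\in\Z}\delta^{|e|}\Bigr)^N
=\Bigl(\delta^{-C\delta}\,\frac{1+\delta}{1-\delta}\Bigr)^N\le2^{\e N/3}.
\]
The bounded integers $K_0,K_1$ and the vector $(e_n)$ determine $K_0,\ldots,K_N$. So this sequence belongs to a list of $O(2^{\e N/3})$ sequences which does not depend on $\theta,\tau,t$.

Write $(K_n)$ and $(K_n')$ for the sequences corresponding to $x=t$ and $x=t\tau$. Then
\[
\theta=K_N/K_{N-1}+O(\theta^{-N}),\qquad\tau=K_N'/K_N+O(\theta^{-N}).
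\]
Take for $C_N$ the $O(2^{2\e N/3})$ possible quotients, each moved to the nearest point of $[1,B]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
We drop the subscript $u$. By Proposition \ref{prop:separation}, almost every parameter lies in the open set where the $a_i$ are distinct. It therefore suffices to consider one $k$ and one cube $Q$ on which, after relabeling, $a_1<\cdots<a_m$. On $Q$ the analytic functions
\[
\theta=\lam^{-k},\qquad\tau_i=\frac{a_i-a_1}{a_2-a_1}\quad(2\le i\le m)
\]
take values in some interval $[1,B]$, and $\theta_0:=\min_Q\theta>1$.

Suppose first that they are all constant. Then each function in \eqref{eq:family} is a non-zero constant multiple of $a_2-a_1$ on $Q$, and so has no zero there. By compactness these functions are bounded below in modulus by some $c>0$. The $m^n$ numbers \eqref{eq:points} are then $c|\lam|^n$-separated and uniformly bounded. Hence $m|\lam|\le1$, and there is nothing to prove.

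Otherwise, choose $\tau=\tau_i$ so that some $g\in\{\theta,\tau\}$ is non-constant. Let $\gamma$ be given by Lemma \ref{lem:sublevel} for the family $\{g-c:c\in[1,B]\}$, and apply Lemma \ref{lem:EK} with $\e<\gamma\log\theta_0$. The set of $u\in Q$ for which \eqref{eq:resonance} holds with some $t\in[1,B]$ has content $O(2^{\e N}\theta_0^{-\gamma N})$, which is summable. So, for almost every $u\in Q$, inequality \eqref{eq:resonance} fails for all large $N$ and all $t\in[1,B]$.

Fix such a $u$ and any $p$, and let $\eta=\mu(\lam^k,a,p)$. By independence, $\wh\eta(\xi)=\prod_{n\ge0}\Phi(\theta^{-n}\xi)$, where $\Phi(\xi)=\sum_jp_je^{2\pi ia_j\xi}$. For some $c_p>0$,
\begin{align*}
|\Phi(\xi)|^2&=1-4\sum_{i<j}p_ip_j\sin^2\bigl(\pi(a_j-a_i)\xi\bigr)\\
&\le\exp\bigl(-c_p\|(a_2-a_1)\xi\|^2-c_p\|\tau(a_2-a_1)\xi\|^2\bigr).
\end{align*}
For large $|\xi|$, write $(a_2-a_1)|\xi|=t\theta^N$ with $t\in[1,\theta)$. The first $N+1$ factors and the failure of \eqref{eq:resonance} give $|\wh\eta(\xi)|^2\le e^{-c_p\delta N}$. Since $N=\log|\xi|/\log\theta+O(1)$, this is power decay.
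\end{proof}

\section{A criterion for a convolution to have an $L^q$ density}\label{sec:convolution}

\begin{prop}\label{prop:convolution}
Let $\nu$ be the law of a series $X$ as in \eqref{eq:series} with full entropy dimension, and let $\eta$ be a probability measure with power Fourier decay. Then $\nu*\eta$ has a density in $L^q$ for some $q>1$.
\end{prop}

\begin{proof}
Let $|\wh\eta(\xi)|=O(|\xi|^{-\sigma})$, where $0<\sigma\le1$. We first choose a scale and an exponent. For $M\in\N$ put $r=\rho^M$ and $j=\lfloor\chi M\rfloor$. Since $0\le X-X_M\le r\le2^{-j}$,
\[
H_j(X_M)\ge H_j(X)-1=(1-o(1))\log(1/r)\qquad(M\to\infty).
\]
Fix $M$ so large that $3\cdot2^{-H_j(X_M)}<r^{1-\sigma}$. For each half-open dyadic interval $I$ of length $2^{-j}$, let $\omega_I$ be the restriction to $I$ of the law of $X_M$, and let $w_I$ be its mass. As $q\downarrow1$ we have $(\sum_Iw_I^q)^{1/(q-1)}\to2^{-H_j(X_M)}$. So we can fix $q\in(1,2)$ with
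\begin{equation}\label{eq:choice-q}
(3/r)^{q-1}\sum_Iw_I^q\le r^{-\sigma(q-1)}.
\end{equation}
Put $\zeta=\sigma(1-1/q)>0$.

Let $\varphi_n$ be the uniform probability density on $[0,r^n]$, and set $f_n=\nu*\varphi_n$ and $g_n(x)=r^{-1}f_n(x/r)$. The relation $X=X_M+rX'$ gives $f_{n+1}=\sum_I\omega_I*g_n$. Since $g_n$ is supported on $[0,2r]$, at most three summands are non-zero at any point. By the inequalities of H\"older and Young,
\[
\|f_{n+1}\|_q^q\le3^{q-1}\sum_Iw_I^q\,\|g_n\|_q^q=(3/r)^{q-1}\sum_Iw_I^q\,\|f_n\|_q^q.
\]
As $\|f_0\|_q\le1$, it follows from \eqref{eq:choice-q} that
\begin{equation}\label{eq:growth}
\|f_n\|_q\le r^{-\zeta n}.
\end{equation}

Next let $G_n=\eta*(\varphi_{n+1}-\varphi_n)$. We have $\|G_n\|_1\le2$. Also $\|\wh{G_n}\|_\infty=O(r^{\sigma n})$, because
\[
|\wh{\varphi_n}(\xi)-1|\le\min(2,2\pi r^n|\xi|)=O(r^{\sigma n}|\xi|^\sigma).
\]
Thus convolution with $G_n$ has norm at most $2$ on $L^1$, and norm $O(r^{\sigma n})$ on $L^2$. By the Riesz--Thorin theorem, an operator with norms $N_1$ on $L^1$ and $N_2$ on $L^2$ has norm at most $N_1^{2/q-1}N_2^{2-2/q}$ on $L^q$. In our case this is $O(r^{2\zeta n})$.

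Finally, the densities $F_n=\nu*\eta*\varphi_n*\varphi_n$ converge weakly to $\nu*\eta$, and
\[
F_{n+1}-F_n=G_n*(f_{n+1}+f_n).
\]
By \eqref{eq:growth}, $\|F_{n+1}-F_n\|_q=O(r^{\zeta n})$. So $F_n$ converges in $L^q$, and the limit is a density for $\nu*\eta$.
\end{proof}

\section{Full entropy dimension of self-similar measures}\label{sec:entropy}

We keep the notation of Section \ref{subsec:series}.

\begin{prop}\label{prop:entropy}
Suppose that there are $h>\chi$ and $L\in\N$ such that $H_{Ln}(X_n)\ge hn$ for infinitely many $n$. Then $X$ has full entropy dimension.
\end{prop}

The next lemma supplies the fair choices mentioned in the introduction.

\begin{lemma}\label{lem:pair}
Let $Z$ be bounded, and let $j,b\in\N$ satisfy $H_{j+b}(Z)-H_j(Z)\ge3$. Then there is a pair $(Y,Y')$ of random variables, each with the law of $Z$, such that
\[
|Y-Y'|\le2^{-j}\qquad\text{and}\qquad\PP\bigl(|Y-Y'|\ge2^{-j-b}\bigr)\ge1/b.
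\]
\end{lemma}

\begin{proof}
Choose a dyadic interval $I$ of length $2^{-j}$ with probability $\PP(Z\in I)$. Then draw $Y$ and $Y'$ independently from the law of $Z$ conditioned on $I$. Let $W=\lfloor2^{j+b}Y\rfloor$ and $W'=\lfloor2^{j+b}Y'\rfloor$. These are independent given $I$, and $W'$ determines $I$, so
\[
H(W\mid W')=H(W\mid I)=H_{j+b}(Z)-H_j(Z)\ge3.
\]
On the other hand, given $W'$, we can specify $W$ by saying whether $W-W'$ is $-1$, $0$, $1$ or none of these, and, in the last case only, naming one of at most $2^b$ values. Hence
\[
H(W\mid W')\le2+b\,\PP(|W-W'|\ge2).
\]
It remains to note that $|W-W'|\ge2$ implies $|Y-Y'|\ge2^{-j-b}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
\emph{Step 1: one scale for each block length.} Fix $\beta\in(\chi,h)$ and an integer $b>3L/(h-\beta)$. Let $n$ be large and as in the hypothesis. Since $X_n\in[0,1]$, we have $H_{\lceil\beta n\rceil}(X_n)\le\beta n+2$. Increase $j$ from $\lceil\beta n\rceil$ in steps of $b$ until it reaches or passes $Ln$. This takes at most $Ln/b$ steps, and $H_j(X_n)$ grows by at least $(h-\beta)n-2>3Ln/b$. So it grows by at least $3$ in one of the steps.

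We can therefore choose positive integers $n_i,j_i$, for $i\ge1$, such that
\[
\beta n_i\le j_i\le Ln_i,\qquad H_{j_i+b}(X_{n_i})-H_{j_i}(X_{n_i})\ge3,
\]
with $n_i$ growing so fast that $(\beta-\chi)n_{i+1}\ge Ln_i$. In particular,
\begin{equation}\label{eq:gap}
j_{i+1}-j_i\ge\chi n_{i+1}.
\end{equation}
Let $(Y_i,Y_i')$ be the pair given by Lemma \ref{lem:pair} for $X_{n_i}$ and $j_i$.

\emph{Step 2: aligning the blocks.} Fix $w\in\N$, put $N=4^w$, and let $J\ge j_N+b$ be any integer. For $i\in[N]$ let $t_i=\lfloor(J-j_i-b)/\chi\rfloor\ge0$, so that
\begin{equation}\label{eq:align}
2^{j_i+b}\le2^J\rho^{t_i}\le2^{j_i+b}/\rho.
\end{equation}
By \eqref{eq:gap} we have $t_{i+1}+n_{i+1}\le t_i$. Hence the blocks of indices $[t_i,t_i+n_i)$ are disjoint, and
\[
X=R+\sum_{i=1}^N\rho^{t_i}X^{(i)},
\]
where $X^{(i)}$ has the law of $X_{n_i}$, the variable $R$ collects the remaining terms, and all $N+1$ variables are independent.

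Take $R$, the pairs $(Y_i,Y_i')$ and uniform bits $\e_i\in\{0,1\}$ to be mutually independent. Replacing each $X^{(i)}$ by $Y_i+\e_i(Y_i'-Y_i)$ does not change the law of the sum. So $2^JX$ has the law of
\[
Z=x+\sum_{i=1}^N\e_id_i,\qquad d_i=2^J\rho^{t_i}(Y_i'-Y_i),
\]
where $x$ and the $d_i$ are measurable with respect to the $\sigma$-algebra $\cG$ generated by $R$ and the pairs. The $d_i$ are independent, and by Lemma \ref{lem:pair} and \eqref{eq:align},
\begin{equation}\label{eq:steps}
|d_i|\le2^b/\rho,\qquad\PP(|d_i|\ge1)\ge1/b.
\end{equation}

\emph{Step 3: entropy between two scales.} Conditioning on $\cG$ does not increase entropy, and $\lfloor Z\rfloor$ determines $\lfloor2^{-w}Z\rfloor$. Therefore
\begin{align*}
H_J(X)-H_{J-w}(X)&=H\bigl(\lfloor Z\rfloor\bigm|\lfloor2^{-w}Z\rfloor\bigr)\\
&\ge H\bigl(\lfloor Z\rfloor\bigm|\cG\bigr)-H\bigl(\lfloor2^{-w}Z\rfloor\bigm|\cG\bigr).
\end{align*}
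Since $N=4^w$, \eqref{eq:steps} gives $\Var(2^{-w}Z\mid\cG)\le(2^b/\rho)^2$. By Lemma \ref{lem:entropy}(i), the subtracted term is at most $2^b/\rho+3$.

For the other term, let $S$ be the number of $i\in[N]$ with $|d_i|\ge1$. By \eqref{eq:steps} and independence,
\[
\EE\frac1{1+S}=\int_0^1\EE z^S\,dz\le\int_0^1e^{-N(1-z)/b}\,dz\le\frac bN.
\]
Lemma \ref{lem:entropy}(ii) and Jensen's inequality now yield
\[
H\bigl(\lfloor Z\rfloor\bigm|\cG\bigr)\ge\tfrac12\EE\log(1+S)\ge\tfrac12\log(N/b)=w-\tfrac12\log b.
\]

We have shown that, for each $w$ and all sufficiently large $J$,
\[
H_J(X)-H_{J-w}(X)\ge w-C,
\]
where $C=\frac12\log b+2^b/\rho+3$ does not depend on $w$. Summing along arithmetic progressions of difference $w$ gives $\liminf_{J\to\infty}H_J(X)/J\ge1-C/w$. As $w$ is arbitrary and $H_J(X)\le J+1$, the proposition follows.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
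Let $E$ be the union of the sets of parameters at which the assertions of Propositions \ref{prop:separation} and \ref{prop:decay} fail. It depends neither on $p$ nor on $s$, and $\cH^s(E)=0$ for every $s\in(\ell-1,\ell]$. Thus $\hdim E\le\ell-1$.

Fix $u\in U\setminus E$, drop it from the notation, and let $h(p)>\log(1/|\lam|)$. Since $h(p)\le\log m$, we have $m|\lam|>1$. Choose an even $k$ so large that
\[
h:=(k-1)h(p)>k\log(1/|\lam|),
\]
and put $\rho=\lam^k\in(0,1)$, so that $h>\chi$. With letters $i_t$ drawn independently from $p$, split the series as
\[
\sum_{t=0}^\infty\lam^ta_{i_t}=\sum_{n=0}^\infty\rho^nD_n+\sum_{n=0}^\infty\rho^na_{i_{kn}},
\qquad D_n=\sum_{t=1}^{k-1}\lam^ta_{i_{kn+t}}.
\]
Then $\mu(\lam,a,p)=\nu*\eta$, where $\nu$ is the law of $X=\sum\rho^nD_n$, and $\eta=\mu(\lam^k,a,p)$ has power Fourier decay by Proposition \ref{prop:decay}. After dilating all the $a_i$ and adding a constant to the $D_n$, we may assume that $D_n\in[0,1-\rho]$. This preserves Fourier decay and exponential separation (with a smaller $\kappa$), and changes $\nu*\eta$ only by an invertible affine map.

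The partial sum $X_n$ depends on $(k-1)n$ letters. Fill the omitted positions with the letter $1$ and apply Proposition \ref{prop:separation}. We see that, for large $n$, different choices of these letters give values of $X_n$ at least $\kappa^{kn}$ apart. If $L\in\N$ satisfies $2^{-L}\le\kappa^k$, then $\lfloor2^{Ln}X_n\rfloor$ determines the letters, and so $H_{Ln}(X_n)=hn$. By Proposition \ref{prop:entropy}, $X$ has full entropy dimension. By Proposition \ref{prop:convolution}, $\nu*\eta$ has a density in $L^q$ for some $q>1$.

Finally, if $m|\lam|>1$, the above applies to $p=(1/m,\ldots,1/m)$. The attractor then carries an absolutely continuous probability measure, and so has positive Lebesgue measure.
\end{proof}

\end{document}
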